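\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\e}{\mathbb{E}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Leb}{{\rm Leb}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}

\title{A string correspondence for special Bernstein functions and conjugate scale functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kyprianou and Rivero \cite{KR} showed how special Bernstein functions give rise to pairs of spectrally negative L\'evy processes with conjugate scale functions. Our aim is to find all special Bernstein functions and all such pairs. By a string we mean a monotone curve which joins the origin to infinity in the positive quadrant. We prove that a special Bernstein function is determined by the string traced by its L\'evy tail and its potential density, and that every string other than the two axes occurs. We prove also that a normalized pair of conjugate processes is determined by the string traced by its two L\'evy tails, and that every string occurs. As in Krein's theorem for complete Bernstein functions, both correspondences are homeomorphisms which turn conjugation into reflection. It follows that the known log-convexity conditions reach only a nowhere dense part of either class.
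\end{abstract}

\section{Spectrally negative L\'evy processes and conjugate scale functions}

Let $X=\{X_t:t\geq0\}$ be a L\'evy process which has no positive jumps and is not the negative of a subordinator. Its Laplace exponent $\psi(\theta)=\log\e(e^{\theta X_1})$, $\theta\geq0$, has the form
\[
\psi(\theta)=-a\theta+\frac12\sigma^2\theta^2+\int_{(-\infty,0)}(e^{\theta x}-1-\theta x\mathbf 1_{\{x>-1\}})\Pi(dx),
\]
where $\sigma$ is the Gaussian coefficient and $\Pi$ the L\'evy measure. We suppose throughout that $X$ does not drift to $-\infty$. The scale function of $X$ is the continuous function $W$ on $[0,\infty)$ such that
\[
\int_0^\infty e^{-\theta x}W(x)dx=\frac1{\psi(\theta)},\qquad\theta>0.
\]
When $X$ starts from $x\in[0,b]$, it leaves $[0,b]$ upwards with probability $W(x)/W(b)$. Many other fluctuation identities are expressed through scale functions; see \cite{KKR} for a survey.

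Hubalek and Kyprianou \cite{HK} produced scale functions by prescribing the descending ladder height process, whose Laplace exponent is $\phi(\theta)=\psi(\theta)/\theta$. Kyprianou and Rivero \cite{KR} applied this idea to \emph{special} Bernstein functions, those for which $\phi^*(\theta)=\theta/\phi(\theta)$ is also a Bernstein function. They showed that $W$ is concave exactly when $\phi$ is special. They showed moreover that $W'$ is then convex exactly when $\psi^*(\theta)=\theta\phi^*(\theta)$ is the exponent of a second spectrally negative process $X^*$. In this case $X$ and $X^*$ are called \emph{conjugate parent processes}, and the scale function of each is an explicit integral of the characteristics of the other.

The reach of this method depends on the supply of special Bernstein functions and of conjugate pairs. The first class matters in its own right, since it describes the subordinators with a non-increasing potential density; see \cite{SV06} and \cite{SSV}. Song and Vondra\v cek \cite{SV10} took up the question of which L\'evy measures and potential densities occur in it. The general answers available are sufficient conditions. A Bernstein function is special if its L\'evy tail is log-convex \cite{Haw,SV10}, and a locally integrable, non-increasing, log-convex function is a potential density \cite{Hir,SV10}. The counterpart for renewal processes is due to Brown \cite{Bro}, and Yu \cite{Yu} showed by example that log-convexity is not necessary. Conjugate pairs were obtained in \cite{KR} from complete Bernstein functions. Kyprianou, Rivero and Song \cite{KRS}, using work of Gripenberg \cite{Gri78,Gri80}, weakened this to log-convexity of the tail of $\Pi$ or of $\Pi^*$.

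Much more is known for complete Bernstein functions. Krein's theorem puts them in one-to-one correspondence with strings, which are arbitrary monotone functions. The correspondence is a homeomorphism, and conjugation amounts to inverting the monotone function; see \cite{Kas,KW}. To our knowledge there has been no description by a free parameter either of the special Bernstein functions or of the conjugate pairs.

In this paper we give such a description for both classes, in Theorems \ref{thmH} and \ref{thmX}. The L\'evy tail of $X$ cannot be prescribed freely, and neither can that of $X^*$. What can be prescribed freely is the \emph{relation between the two}. For instance, for every increasing homeomorphism $G$ of $[0,\infty)$ and every $c>0$, there is exactly one pair of conjugate parent processes with infinite L\'evy measures such that
\[
\Pi^*(-\infty,-x)=G\bigl(\Pi(-\infty,-x)\bigr)\ \text{ for all }x>0,\qquad\psi(1)=c.
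\]
Existence is proved in Section \ref{secexist} by a construction on a lattice. Uniqueness is proved in Sections \ref{secH} and \ref{secX} by a minimum principle.

\section{Descending ladder heights and their conjugates}

Every Bernstein function considered below is non-zero. We write
\[
\phi(\theta)=\kappa+\dd\theta+\int_{(0,\infty)}(1-e^{-\theta x})\Upsilon(dx)
\]
and put
\[
k(x)=\kappa+\Upsilon(x,\infty),\qquad K(dx)=\dd\,\delta_0(dx)+k(x)dx,\qquad K(x)=K[0,x],
\]
\[
M(x)=K(x)-xk(x)=\dd+\int_{(0,x]}y\Upsilon(dy).
\]
The measure $K$ has Laplace transform $\phi(\theta)/\theta$. Monotone functions are taken to be right-continuous, and their value at $0$ is the limit from the right, which may be infinite. A star marks the quantities attached to $\phi^*$, while $\star$ denotes convolution and $\Leb$ is Lebesgue measure on $[0,\infty)$.

Let $\cS$ be the set of special Bernstein functions. Let $\cC$ be the set of $\phi\in\cS$ for which $\Upsilon$ and $\Upsilon^*$ have non-increasing densities, which we denote by $\pi$ and $\pi^*$. We recall from \cite{HK} and \cite[Section 2]{KR} that $\theta\phi(\theta)$ is the exponent of a spectrally negative process if and only if $\Upsilon$ has a non-increasing density. The pairs of conjugate parent processes therefore correspond to the elements of $\cC$, and
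\[
\sigma^2=2\dd,\qquad\Pi(-\infty,-x)=\pi(x),\qquad W=K^*,\qquad W^*=K.
\]
A deterministic upward drift counts as a parent process, conjugate to Brownian motion.

For $\phi\in\cS$ we have $K\star K^*=\Leb$, so $K^*$ is the potential measure of $\phi$. Taking right-continuous densities gives
\begin{equation}\label{sonine}
\dd k^*(x)+\dd^*k(x)+\int_0^xk(y)k^*(x-y)dy=1,\qquad x>0.
\end{equation}
Clearly $\kappa\kappa^*=0$ and $\dd=1/\phi^*(\infty)$. Hence $\dd\dd^*=0$. If $\dd>0$ then $k^*(0)=1/\dd$, and if $\dd=\dd^*=0$ then $k(0)=k^*(0)=\infty$.

\begin{lemma}\label{basic}
For $\phi\in\cS$ and $x>0$,
\begin{equation}\label{ineq1}
x\leq K(x)K^*(x)\leq2x,\qquad k^*(x)K(x)\leq1\leq k^*(x)K(x)+k(x)K^*(x).
\end{equation}
If $\phi\in\cC$ then also
\begin{equation}\label{ineq2}
\pi^*(x-)M(x)^2\leq k(x),
\end{equation}
and $\dd^2\pi^*(0)=k(0)$ whenever $\dd>0$.
\end{lemma}

\begin{proof}
The square $[0,x]^2$ lies between the triangles $\{y+z\leq x\}$ and $\{y+z\leq2x\}$, which gives the bounds on $KK^*$. The bound $k^*K\leq1$ follows from (\ref{sonine}) by monotonicity. So does the remaining bound in (\ref{ineq1}), on writing (\ref{sonine}) at $2x$ and splitting the integral at $x$.

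Let $\phi\in\cC$ and $0<x'<x$. Subtract (\ref{sonine}) at $x$ from (\ref{sonine}) at $x'$, writing $k(y)=k(x')+(k(y)-k(x'))$ in both integrals. For $0\leq y<x'$ we have $k^*(x'-y)-k^*(x-y)\geq(x-x')\pi^*(x-)$. After discarding non-negative terms we find
\[
0\geq(x-x')\pi^*(x-)M(x')-k(x')\int_{x'}^xk^*(y)dy.
\]
Dividing by $x-x'$ and letting $x'\uparrow x$ gives $\pi^*(x-)M(x)\leq k(x)k^*(x)$. Since $k^*M\leq k^*K\leq1$, (\ref{ineq2}) follows. Finally, if $\dd>0$ then
\[
\theta\int_0^\infty e^{-\theta x}\pi^*(x)dx=\theta\Bigl(\frac1\dd-\phi^*(\theta)\Bigr)=\frac{(\phi(\theta)-\dd\theta)\phi^*(\theta)}{\dd},
\]
and we let $\theta\to\infty$.
\end{proof}

\begin{lemma}\label{nojump}
Let $\phi\in\cS$ and $\dd=0$. Then $k$ is continuous on $(0,\infty)$. If $\phi\in\cC$, then so is $\pi$.
\end{lemma}

\begin{proof}
Fix $x>0$ and a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $[0,x/4]$ and to $0$ on $[x/3,\infty)$. Put $\alpha=\chi K$ and $\beta=(1-\chi)k$, and define $\alpha^*,\beta^*$ likewise. By (\ref{sonine}),
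\begin{equation}\label{split}
\alpha\star k^*+\alpha^*\star k=1-\beta\star\beta^*\quad\text{on }(2x/3,\infty).
\end{equation}
The right-hand side is locally Lipschitz, because $\beta$ and $\beta^*$ are locally of bounded variation. Both terms on the left are non-increasing, so each is locally Lipschitz. If $k$ had a jump of size $J>0$ at $x$, we would get, for small $h$,
\[
JK^*(h)\leq\alpha^*\star k(x-h)-\alpha^*\star k(x+h)=O(h).
\]
By (\ref{ineq1}) this would force $\dd>0$. If $\phi\in\cC$, the derivative $\beta'\star\beta^*$ of $\beta\star\beta^*$ is locally Lipschitz too. Differentiating (\ref{split}) shows that $\alpha\star\pi^*+\alpha^*\star\pi$ is locally Lipschitz, and the same argument applies to $\pi$.
\end{proof}

We give $\cS$ the topology of pointwise convergence on $(0,\infty)$, and we use the following standard facts. Finite pointwise limits of Bernstein functions are Bernstein functions, and $1\wedge\theta\leq\phi(\theta)/\phi(1)\leq1\vee\theta$; see \cite[Chapter 3]{SSV}. If $\phi_n\to\phi$, then $K_n\to K$ vaguely on $[0,\infty)$ and $k_n\to k$ at the continuity points of $k$. If the $k_n$ are convex, they converge locally uniformly on $(0,\infty)$, and $\pi_n\to\pi$ at the continuity points of $\pi$. In particular, a condition $0<c\leq\phi(1)\leq c'$ defines a compact subset of $\cS$, and likewise of $\cC$.

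\section{Ladder strings and parent strings}

\begin{definition}
A \emph{string} is a set $\Sigma=\{(\xi(s),s-\xi(s)):s\geq0\}$, where $\xi(0)=0$ and both $\xi(s)$ and $s-\xi(s)$ are non-decreasing. We write $\Sigma_1\preceq\Sigma_2$ if $\xi_1\leq\xi_2$, and $\Sigma_n\to\Sigma$ if $\xi_n\to\xi$ locally uniformly.
\end{definition}

The space $\mathbb S$ of strings is compact. Let $\mathbb S_0$ be $\mathbb S$ with the two coordinate axes removed. Points of a string are written $(p,p^*)$. We often use the fact that any two of them are comparable in the coordinatewise order.

\begin{lemma}\label{trace}
Let $\phi\in\cS$ and $(f,f^*)=(k,k^*)$, or let $\phi\in\cC$ and $(f,f^*)=(\pi,\pi^*)$. There is exactly one string $\Sigma$ such that
\begin{enumerate}
\item[\rm(a)] $(f(x),f^*(x))\in\Sigma$ for all $x>0$;
\item[\rm(b)] $p^*\leq f^*(0)$ on $\Sigma$ if $\dd>0$, and $p\leq f(0)$ on $\Sigma$ if $\dd^*>0$.
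\end{enumerate}
It also contains $(f(x-),f^*(x))$ and $(f(x),f^*(x-))$ for all $x>0$.
\end{lemma}

\begin{proof}
The points in (a) are totally ordered. By Lemma \ref{nojump}, at most one of $f,f^*$ has jumps. Each gap left by a jump is therefore parallel to an axis, and a string can cross it in only one way. This also gives the last assertion. As $x\to\infty$ the points tend to a point of an axis, which can be joined to the origin in only one way. If the points are unbounded as $x\downarrow0$, we have obtained a string and (b) is automatic. Otherwise exactly one of $\dd,\dd^*$ is positive. Then (b) says that the curve is continued by a horizontal half-line if $\dd>0$, and by a vertical one if $\dd^*>0$.
\end{proof}

\begin{definition}
The string given by $(k,k^*)$ is the \emph{ladder string} $\Sigma_H(\phi)$. The string given by $(\pi,\pi^*)$ is the \emph{parent string} $\Sigma_X(\phi)$.
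\end{definition}

We can now state the main results.

\begin{theorem}\label{thmH}
The map $\phi\mapsto\Sigma_H(\phi)$ is a homeomorphism from the set $\cS$ of special Bernstein functions onto $\mathbb S_0$. It has the following properties.
\begin{enumerate}
\item[\rm(i)] If $\Sigma_H(\phi_1)\preceq\Sigma_H(\phi_2)$, then $\phi_1\leq\phi_2$ and the renewal functions satisfy $K_1^*\geq K_2^*$.
\item[\rm(ii)] If $(p,p^*)\in\Sigma_H(\phi)$ and $pp^*>0$, then $p/2\leq\phi(pp^*)\leq2p$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmX}
The map $\phi\mapsto(\Sigma_X(\phi),\phi(1))$ is a homeomorphism from $\cC$ onto $\mathbb S\times(0,\infty)$. Thus for every string $\Sigma$ and every $c>0$ there is exactly one pair of conjugate parent processes with parent string $\Sigma$ and $\psi(1)=c$. For fixed $\Sigma$, the exponent $\psi$ is pointwise non-decreasing in $c$, and the scale function $W$ is pointwise non-increasing in $c$.
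\end{theorem}

The proofs occupy the next three sections. We first make some remarks, of which the first two are elementary and will be used in the proofs.

\begin{enumerate}
\item Conjugation reflects both strings in the diagonal. Replacing $\phi(\theta)$ by $c\phi(\lambda\theta)$ transforms $\Sigma_H$ and $\Sigma_X$ respectively by
\begin{equation}\label{scaling}
(p,p^*)\mapsto\Bigl(cp,\frac{p^*}{c\lambda}\Bigr)\qquad\text{and}\qquad(p,p^*)\mapsto\Bigl(\frac{cp}\lambda,\frac{p^*}{c\lambda^2}\Bigr).
\end{equation}

\item The parent string is the horizontal axis if and only if $\phi(\theta)=\dd\theta$. Indeed, $\pi^*=0$ means that $\phi^*(\theta)=\kappa^*+\dd^*\theta$. If $\dd^*>0$, then (b) and Lemma \ref{basic} would make $p$ bounded on the string. Likewise the vertical axis corresponds to the constant functions $\phi$.

\item The linear time changes $(\psi,\psi^*)\mapsto(c\psi,\psi^*/c)$ preserve conjugacy. Taking $\psi(1)=1$ in Theorem \ref{thmX}, we see that conjugate pairs up to time change are in bijection with strings.

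\item Theorem \ref{thmH} also covers the concave scale functions which have no conjugate process. Concave scale functions correspond to those $\phi\in\cS$ for which $k$ is convex. We do not have a test for this convexity in terms of the ladder string alone.
\end{enumerate}

\begin{corollary}\label{corG}
Let $G$ be an increasing homeomorphism of $[0,\infty)$.
\begin{enumerate}
\item[\rm(i)] There is exactly one non-increasing $k:(0,\infty)\to[0,\infty)$ such that
\[
\int_0^xk(y)\,G(k(x-y))dy=1\qquad\text{for all }x>0.
\]
\item[\rm(ii)] For each $c>0$ there is exactly one pair of conjugate parent processes with infinite L\'evy measures such that $\pi^*=G(\pi)$ and $\psi(1)=c$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply the theorems to the graph of $G$, on which both coordinates are unbounded. Condition (b) then means $\dd=\dd^*=0$ in the first case, and $\pi(0)=\pi^*(0)=\infty$ in the second.
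\end{proof}

The next corollary shows how small a part of $\cS$ and $\cC$ is covered by the log-convexity conditions recalled in Section 1.

\begin{corollary}\label{corgeneric}
The set of $\phi\in\cS$ for which $k$ or $k^*$ is convex is nowhere dense in $\cS$, and $\Upsilon,\Upsilon^*$ are mutually singular on a dense $G_\delta$ subset of $\cS$. The set of $\phi\in\cC$ for which $\pi$ or $\pi^*$ is convex is nowhere dense in $\cC$, and $\Pi,\Pi^*$ are mutually singular on a dense $G_\delta$ subset of $\cC$.
\end{corollary}

\begin{proof}
We treat both cases in the notation of Lemma \ref{trace}. Convexity of $f$ is a closed condition. Consider the finite staircases which end in a horizontal half-line and which contain, away from the axes, a horizontal step followed by a vertical one. These strings are dense. For such a string $k^*(0)<\infty$, so $\dd^*>0$ would give $f(0)<\infty$, contrary to (b). Hence $\dd^*=0$ and $f^*$ is continuous. The vertical step is then traced over an interval on which $f$ is constant, and $f$ takes smaller values later. So $f$ is not convex. The argument for $f^*$ is symmetric.

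The functional $\xi\mapsto\int_0^\infty e^{-s}\xi'(s)(1-\xi'(s))ds$ is upper semicontinuous and vanishes on staircases. The strings with $\xi'\in\{0,1\}$ a.e.\ therefore form a dense $G_\delta$ set. On $(0,\infty)$, the measures $-df$ and $-df^*$ are the images of $\xi'ds$ and $(1-\xi')ds$ under $s\mapsto\inf\{x>0:f(x)+f^*(x)\leq s\}$. This map is injective off countably many intervals, and each of these gives an atom to at most one of the two measures. So the images are mutually singular.
\end{proof}

\section{Building a conjugate pair around a string}\label{secexist}

Condition (b) does not pass to limits directly, so we first replace it by inequalities which do.

\begin{lemma}\label{bounds}
If $\phi\in\cS$ and $(p,p^*)\in\Sigma_H(\phi)$, then
\begin{equation}\label{A}
p^*(K(x)-px)\leq1,\qquad x>0.
\end{equation}
If $\phi\in\cC$ and $(p,p^*)\in\Sigma_X(\phi)$ with $p^*>0$, then there is $\tau\in[0,\infty)$ such that
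\begin{equation}\label{tau}
\pi\leq p\text{ on }[\tau,\infty)\qquad\text{and}\qquad p^*M(\tau)^2\leq k(\tau).
\end{equation}
Moreover,
\begin{equation}\label{B}
p^*\bigl((M(x)-px^2/2)^+\bigr)^2\leq k(x)+px,\qquad x>0.
\end{equation}
\end{lemma}

\begin{proof}
In either case we may suppose that $p^*>0$. Put $\tau=\inf\{x>0:f^*(x)<p^*\}$. By comparability, $f\leq p$ on $[\tau,\infty)$.

For the ladder string, $p^*K(x\wedge\tau)\leq1$. This follows from (\ref{ineq1}) if $\tau>0$, and from (b) if $\tau=0$. It implies (\ref{A}).

For the parent string, $\tau$ is finite. The second part of (\ref{tau}) follows from (\ref{ineq2}) if $\tau>0$, and from (b) and Lemma \ref{basic} if $\tau=0$. For $x<\tau$, (\ref{B}) follows from (\ref{ineq2}). For $x\geq\tau$ it follows from (\ref{tau}), since $M(x)\leq M(\tau)+px^2/2$ and $k(\tau)\leq k(x)+px$.
\end{proof}

Conversely, letting $x\downarrow0$ in (\ref{A}) gives $p^*\dd\leq1$, and doing so in (\ref{B}) gives $p^*\dd^2\leq k(0)$. Thus, in the presence of (a), \emph{condition (b) is equivalent to (\ref{A}) and its conjugate for the ladder string, and to (\ref{B}) and its conjugate for the parent string.} These inequalities and (a) are preserved when the Bernstein functions and the strings both converge. As $\mathbb S$ is compact, it follows that $\Sigma_H$ and $\Sigma_X$ are continuous.

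Taking Laplace transforms in (\ref{A}) and its conjugate, we get
\begin{equation}\label{kac}
\phi(\theta)\leq p+\theta/p^*,\qquad\phi^*(\theta)\leq p^*+\theta/p,\qquad(p,p^*)\in\Sigma_H(\phi).
\end{equation}
This proves Theorem \ref{thmH}(ii), and shows that $\Sigma_H(\phi)$ is never an axis.

\bigskip

We turn to the lattice. For power series $A(z)=\sum_{n\geq1}a_nz^n$ and $A^*(z)=\sum_{n\geq1}a^*_nz^n$, the identity $(1-A)(1-A^*)=1-z$ reads
\begin{equation}\label{rec}
a_n+a_n^*=\mu_n,\qquad\text{where }\mu_1=1\text{ and }\mu_n=\sum_{j=1}^{n-1}a_ja^*_{n-j}\text{ for }n\geq2.
\end{equation}
This is the commutative form of the recursion for bisections of a free monoid, which goes back to Sch\"utzenberger \cite{Sch}. As there, $\mu_n$ is fixed by the earlier terms and may be split between $a_n$ and $a^*_n$ at will. We shall let the string decide the split. Put $u_n=1-a_1-\dots-a_n$, with $u_0=1$, and define $u_n^*$ likewise.

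\begin{lemma}\label{lattice}
Suppose that $a_j,a_j^*\geq0$ satisfy (\ref{rec}) for $j\leq n$. Then $u_n,u_n^*\geq0$ and
\begin{equation}\label{d1}
u_n^*\sum_{j=0}^nu_j\leq1.
\end{equation}
If in addition both sequences are non-increasing up to $n$, then
\begin{equation}\label{d2}
a_n^*\Bigl(\sum_{j=1}^nja_j\Bigr)^2\leq u_n\qquad\text{and}\qquad\mu_{n+1}\leq\mu_n.
\end{equation}
\end{lemma}

\begin{proof}
Modulo $z^{n+1}$ we have $\sum u_jz^j=1/(1-A^*)$, and the latter has non-negative coefficients. The same identity and its conjugate give $\sum_{j=0}^nu_ju^*_{n-j}=1$, whence (\ref{d1}).

Summing (\ref{rec}) gives $1-u_n-u_n^*=\sum_{i+j\leq n}a_ia_j^*$. Subtracting this from $(1-u_n)(1-u_n^*)$, we find under the monotonicity assumption that
\[
u_nu_n^*=\sum_{i,j\leq n<i+j}a_ia_j^*\geq a_n^*\sum_{i=1}^nia_i.
\]
As $\sum_{i\leq n}ia_i\leq\sum_{j\leq n}u_j$, the first part of (\ref{d2}) follows from (\ref{d1}).

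The second part is clear for $n=1$. For $n\geq2$ put $b_j=a_j-a_n$ and $b_j^*=a_j^*-a_n^*$, and let
\[
S=\sum_{j=1}^{n-1}b_jb^*_{n-j},\qquad S'=\sum_{j=2}^{n-1}b_jb^*_{n+1-j}.
\]
Expanding the products gives
\begin{align*}
\mu_n&=S+a_n(1-u^*_{n-1})+a_n^*(1-u_{n-1})-(n-1)a_na_n^*,\\
\mu_{n+1}-\mu_n&=S'-S+a_na_n^*.
\end{align*}
Since $\mu_n=a_n+a_n^*$, the first line yields $S\geq(n-1)a_na_n^*$. So $b_ib^*_{n-i}\geq a_na_n^*$ for some $i\in\{1,\dots,n-1\}$. In $S'$, bound $b_j$ by $b_{j-1}$ when $j\leq i$, and bound $b^*_{n+1-j}$ by $b^*_{n-j}$ when $j>i$. This gives $S'\leq S-b_ib^*_{n-i}$, and hence $\mu_{n+1}\leq\mu_n$.
\end{proof}

\begin{lemma}\label{exist}
Every $\Sigma\in\mathbb S_0$ is the ladder string of some $\phi\in\cS$. For every $c>0$, every $\Sigma\in\mathbb S$ is the parent string of some $\phi\in\cC$ with $\phi(1)=c$.
\end{lemma}

\begin{proof}
Fix a mesh $h>0$. Given a non-negative solution of (\ref{rec}) and $w,w^*>0$ with $ww^*=1/h$, define the Bernstein functions
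\[
\phi_h(\theta)=w(1-A(e^{-\theta h})),\qquad\widetilde\phi_h(\theta)=w^*(1-A^*(e^{-\theta h})).
\]
Their product is $(1-e^{-\theta h})/h$, which tends to $\theta$ as $h\downarrow0$. The tail $k_h$ of $\phi_h$ equals $wu_n$ on $[nh,(n+1)h)$, and $M_h(nh)=wh\sum_{j\leq n}ja_j$.

\emph{Ladder strings.} As $\Sigma$ is not an axis, we can take $(w,w^*)\in\Sigma$. Suppose that the sequences have been defined up to $n-1$, with $(wu_{n-1},w^*u^*_{n-1})\in\Sigma$. Lemma \ref{lattice}, applied to any split of $\mu_n$, shows that $u_{n-1}+u^*_{n-1}-\mu_n\geq0$. Define $(wu_n,w^*u_n^*)$ to be the point of $\Sigma$ for which $u_n+u_n^*$ has this value. It lies weakly below and to the left of the previous point, so $a_n,a_n^*\geq0$ and (\ref{rec}) holds.

Let $(p,p^*)\in\Sigma$. As long as $w^*u_n^*\geq p^*$, we have $p^*K_h((n+1)h)\leq1$ by (\ref{d1}). Afterwards $wu_n\leq p$. So $\phi_h$ satisfies (\ref{A}), and similarly $\widetilde\phi_h$ satisfies its conjugate. In particular $\phi_h(1)$ and $\widetilde\phi_h(1)$ are bounded. Along a sequence $h\downarrow0$ the two functions converge to a conjugate pair $\phi,\phi^*$. The limit satisfies (a), (\ref{A}) and the conjugate of (\ref{A}), so $\Sigma_H(\phi)=\Sigma$.

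\emph{Parent strings.} For $w>0$ let $w^*=1/(wh)$, and define the sequences by
\[
(wa_n/h,\,w^*a_n^*/h)\in\Sigma,\qquad a_n+a_n^*=\mu_n.
\]
By induction and (\ref{d2}), the sequence $\mu_n$ is non-increasing, and therefore so are $a_n$ and $a_n^*$. Each $a_n\in[0,1]$ is continuous in $w$, and hence so is $\phi_h(1)$. Since $(1-e^{-h})w\leq\phi_h(1)\leq w$, we can choose $w$ so that $\phi_h(1)=c$.

Along a sequence $h\downarrow0$ we again obtain a conjugate pair $\phi,\phi^*$, now with $\phi(1)=c$. The L\'evy measures converge vaguely on $(0,\infty)$. It follows that $\Upsilon$ has a non-increasing density $\pi$, and that the monotone functions $x\mapsto wa_{\lceil x/h\rceil}/h$ converge to $\pi$ at its continuity points. The same holds for the conjugate. Thus $\phi\in\cC$ and (a) holds.

Let $(p,p^*)\in\Sigma$ with $p^*>0$. Let $N$ be the last index with $w^*a_N^*/h\geq p^*$, or $N=0$ if there is none. By (\ref{d2}), $p^*M_h(nh)^2\leq k_h(nh)$ for $n\leq N$. For $n>N$ we have $wa_n/h\leq p$. As in Lemma \ref{bounds}, this gives (\ref{B}) for $\phi_h$ at the points $x=nh$, with $x(x+h)$ in place of $x^2$. So $\phi$ satisfies (\ref{B}), and by symmetry its conjugate as well. Hence $\Sigma_X(\phi)=\Sigma$.
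\end{proof}

Once uniqueness is known, it follows that $\phi_h$ converges as $h\downarrow0$ without passing to a subsequence. The two recursions therefore compute the inverse maps in Theorems \ref{thmH} and \ref{thmX}.

\section{Special Bernstein functions with ordered strings}\label{secH}

We compare $\phi_1,\phi_2\in\cS$ through the measure $V=K_2\star K_1^*$. It satisfies
\begin{equation}\label{V}
r(\theta):=\frac{\phi_2(\theta)}{\phi_1(\theta)}=\theta\int_{[0,\infty)}e^{-\theta x}V(dx)
\end{equation}
and
\begin{equation}\label{KV}
K_1\star V(dx)=K_2(x)dx,\qquad K_2^*\star V(dx)=K_1^*(x)dx.
\end{equation}
It has mass $\dd_2\dd_1^*$ at the origin, and on $(0,\infty)$ it has the density
\begin{equation}\label{v}
v(x)=\int_{[0,x/2]}k_1^*(x-y)K_2(dy)+\int_{[0,x/2]}k_2(x-y)K_1^*(dy).
\end{equation}
This is the sum of $\dd_2k_1^*+\dd_1^*k_2$ and a continuous function. So $v$ is right-continuous and lower semicontinuous, and it is continuous if $\phi_1,\phi_2\in\cC$. Note that $V$ and $r$ are unchanged by the exchange
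\begin{equation}\label{swap}
(\phi_1,\phi_2)\mapsto(\phi_2^*,\phi_1^*).
\end{equation}

We would like to differentiate (\ref{KV}) at a minimum of $v$. As $v$ need not be smooth, we use test functions in the manner of viscosity solutions \cite{CIL}.

\begin{lemma}\label{touch}
Let $g$ be a polynomial such that $v\geq g$ on $(0,T)$ and $v(x)=g(x)$ for some $x\in(0,T)$. Then
\[
k_2(x)\leq g(0)^+k_1(x-)+\int_{[0,x]}g'(x-y)K_1(dy).
\]
If $\phi_1,\phi_2\in\cC$, then also
\[
\pi_2(x)\leq g(0)^+\pi_1(x-)-g'(0)k_1(x)-\int_{[0,x]}g''(x-y)K_1(dy).
\]
The same inequalities hold after the exchange (\ref{swap}).
\end{lemma}

\begin{proof}
We may assume that $v(y)-g(y)\geq\delta(y-x)^2$ for some $\delta>0$, by subtracting this term from $g$ and letting $\delta\downarrow0$ at the end. Let $z_\epsilon$ be the convolution of the positive measure $\mathbf 1_{[0,T)}(y)(V(dy)-g(y)dy)$ with a smooth probability density supported in $(-\epsilon,\epsilon)$. Fix $b>0$ with $[x-2b,x+2b]\subset(0,T)$, and let $x_\epsilon$ minimize $z_\epsilon$ on this interval. By right-continuity $z_\epsilon(x+\epsilon)\to0$ as $\epsilon\downarrow0$. Hence $z_\epsilon(x_\epsilon)\to0$, and so $x_\epsilon\to x$.

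For small $\epsilon$ we have $z_\epsilon'(x_\epsilon)=0$ and $z_\epsilon''(x_\epsilon)\geq0$. Since $z_\epsilon\geq0$ everywhere, integration by parts gives
\[
(K_1\star z_\epsilon)'(x_\epsilon)=\kappa_1z_\epsilon(x_\epsilon)+\int(z_\epsilon(x_\epsilon)-z_\epsilon(x_\epsilon-y))\Upsilon_1(dy)\leq k_1(b)z_\epsilon(x_\epsilon),
\]
and, in the second case,
\[
(K_1\star z_\epsilon)''(x_\epsilon)=\dd_1z_\epsilon''(x_\epsilon)+\int(z_\epsilon(x_\epsilon+y)-z_\epsilon(x_\epsilon))\Pi_1(dy)\geq-\pi_1(b)z_\epsilon(x_\epsilon).
\]
By (\ref{KV}), the two left-hand sides are weighted averages over $(x_\epsilon-\epsilon,x_\epsilon+\epsilon)$ of
\[
k_2-g(0)k_1-K_1\star g'\qquad\text{and}\qquad-\pi_2+g(0)\pi_1-g'(0)k_1-K_1\star g''
\]
respectively, where $g'$ and $g''$ are restricted to $[0,\infty)$. Now let $\epsilon\downarrow0$ and use the monotonicity of $k_i$ and $\pi_i$.
\end{proof}

\begin{lemma}\label{compare}
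If $\Sigma_H(\phi_1)\preceq\Sigma_H(\phi_2)$, then $v\geq1$.
\end{lemma}

\begin{proof}
Each point of $\Sigma_H(\phi_2)$ lies weakly below and to the right of a point of $\Sigma_H(\phi_1)$, and each point of $\Sigma_H(\phi_1)$ lies weakly above and to the left of a point of $\Sigma_H(\phi_2)$. Thus (\ref{A}) for $K_1$ also holds at the points of $\Sigma_H(\phi_2)$, and its conjugate for $K_2^*$ also holds at the points of $\Sigma_H(\phi_1)$. Choosing $(p,p^*)\in\Sigma_H(\phi_1)$ with $pp^*=1/x$, we get $K_1(x)\leq2px$ and $K_2^*(x)\leq2/p$. Hence
\begin{equation}\label{cross}
K_1(x)K_2^*(x)\leq4x,\qquad x>0.
\end{equation}

Suppose that $m=\inf v<1$. Take a small $\epsilon\in(0,1/4)$ and a point $x_0$ with $v(x_0)<m+\epsilon^2$. The function $v(y)+\epsilon(y/x_0-1)^2$ attains its minimum $c<m+\epsilon^2$ at some $x\in[x_0/2,3x_0/2]$. Apply Lemma \ref{touch} to $g(y)=c-\epsilon(y/x_0-1)^2$, for which $g(0)\leq m$ and $g'\leq3\epsilon/x$ on $[0,x]$. With
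\[
(p_1,p_1^*)=(k_1(x-),k_1^*(x))\in\Sigma_H(\phi_1),\qquad(p_2,p_2^*)=(k_2(x),k_2^*(x-))\in\Sigma_H(\phi_2),
\]
we obtain
\begin{equation}\label{two}
p_2\leq mp_1+3\epsilon K_1(x)/x,\qquad p_1^*\leq mp_2^*+3\epsilon K_2^*(x)/x.
\end{equation}

The ordering of the strings implies that $p_1\leq p_2$ or $p_2^*\leq p_1^*$. The exchange (\ref{swap}) preserves the hypothesis and interchanges these cases, so assume the first. By (\ref{two}), $p_1\leq p_2\leq\epsilon'K_1(x)/x$, where $\epsilon'=3\epsilon/(1-m)$. Then (\ref{ineq1}) gives
\[
p_1^*K_1(x)\geq1-p_1K_1^*(x)\geq1-2\epsilon',
\]
and (\ref{A}) for $K_1$ at $(p_2,p_2^*)$ gives $p_2^*K_1(x)\leq1/(1-\epsilon')$. Multiply the second inequality in (\ref{two}) by $K_1(x)$ and use (\ref{cross}). The result is
\[
1-2\epsilon'\leq\frac m{1-\epsilon'}+12\epsilon,
\]
which is false for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmH}]
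Part (i) follows from Lemma \ref{compare}, (\ref{V}) and (\ref{KV}). It shows that $\Sigma_H$ is injective. Part (ii), continuity and surjectivity were proved in Section \ref{secexist}. Suppose that $\Sigma_H(\phi_n)\to\Sigma_H(\phi)$. By (\ref{kac}), both $\phi_n(1)$ and $1/\phi_n(1)$ are bounded. So $(\phi_n)$ is relatively compact in $\cS$, and its only possible limit is $\phi$.
\end{proof}

\section{Conjugate parent processes with a common string}\label{secX}

Throughout this section $\phi_1,\phi_2\in\cC$ have the same parent string. We keep the notation $V,v,r$. The goal is to show that once $v$ is below $1$ it cannot increase. We begin by excluding interior minima.

\begin{lemma}\label{interior}
If $m=\inf_{(0,T]}v<1$ is attained at some $x_0\in(0,T)$, then $v(T)=m$.
\end{lemma}

\begin{proof}
Otherwise, for small $\epsilon>0$, the function $v(y)-\epsilon y^2$ attains its minimum $c<1$ over $(0,T]$ at some $x\in[x_0,T)$. Lemma \ref{touch} with $g(y)=c+\epsilon y^2$ gives $\pi_2(x)<\pi_1(x-)$ and $\pi_1^*(x)<\pi_2^*(x-)$. The points $(\pi_1(x-),\pi_1^*(x))$ and $(\pi_2(x),\pi_2^*(x-))$ of the common string are then not comparable, which is impossible.
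\end{proof}

The harder case is an infimum approached only at the origin. By rescaling we shall reduce it to the situation where both parent processes are close to Brownian motions. The next lemma deals with that situation. It says that $r$, if it is below $1$, then decreases further on passing to a suitable larger spatial scale.

\begin{lemma}\label{slow}
For each $m_0\in(0,1)$ there are $\delta,R,c_1,C>0$ with the following property. Let $0\leq s<t$, with $K_1(s),K_2(s)>0$. Put $m=K_2(s)/K_1(s)$ and
\[
\Delta(y)=\frac{K_2(y)}{K_2(s)}-1,\qquad\eta=\max\Bigl\{\frac{sk_1(s)}{K_1(s)},\frac{sk_2(s)}{K_2(s)},\frac{s^2\pi_2(s)}{K_2(s)}\Bigr\},
\]
where $\eta=0$ if $s=0$. If $m\leq m_0$, $\eta\leq\delta$ and $\Delta(t)\leq\delta$, then for $\theta=R/(t-s)$,
\[
\frac m{r(\theta)}\geq e^{-\theta s}\bigl(1+c_1\Delta(t)-C\eta\bigr).
\]
\end{lemma}

\begin{proof}
Let $\gamma=m_0^{1/2}$ and $\lambda=m_0^{-1/4}$. Choose $\delta<1/2$ so small that
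\[
\frac{\gamma(1-2\delta)^2}{m_0}\geq\lambda\qquad\text{and}\qquad\Lambda:=\frac{\lambda(1-\gamma-\delta)}{(1-\delta)^{-2}-\gamma}>1.
\]
For the rest of the proof, replace $\phi_i$ by $\phi_i/K_i(s)$. Then $K_1(s)=K_2(s)=1$, and the quantity to be bounded is $\phi_1(\theta)/\phi_2(\theta)$. By (\ref{scaling}), $(mp,p^*/m)\in\Sigma_X(\phi_1)$ whenever $(p,p^*)\in\Sigma_X(\phi_2)$. Define
\[
E=\{y>s:\pi_2^*(y)\geq\gamma k_2(y)>0\},\qquad I(u)=\int_{E\cap(s,u)}k_2(y)dy,\quad s<u\leq t.
\]

\emph{Step 1: a lower bound for $I$.} By (\ref{ineq1}), $k_2^*(s)\geq1-2\eta$ and $k_2^*(u)\leq1/(1+\Delta(u))$. By (\ref{ineq2}), $\pi_2^*\leq(1-\delta)^{-2}k_2$ on $(s,\infty)$. Outside $E$ we have $\pi_2^*\leq\gamma k_2$ there. Hence
\begin{equation}\label{I}
(1-\delta)\Delta(u)-2\eta\leq\int_s^u\pi_2^*(y)dy\leq\gamma(\Delta(u)-I(u))+(1-\delta)^{-2}I(u).
\end{equation}

\emph{Step 2: $K_1$ grows faster than $K_2$.} Let $x_0\leq s$ be the first point of $[0,\infty)$ at which $M_1\geq1-2\eta$. For $y\in E$, apply (\ref{tau}) to $\phi_1$ and the point $(m\pi_2(y),\pi_2^*(y)/m)$. The resulting $\tau$ satisfies $\pi_1\leq\pi_2(y)$ on $[\tau,\infty)$. If $\tau<s$, then $M_1(\tau)\geq M_1(s)-s^2\pi_2(s)/2$. So in all cases $M_1(\tau)\geq1-2\eta$. It follows that $\tau\geq x_0$ and $k_1(\tau)\geq\lambda k_2(y)$.

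For $q>0$ put
\[
\ell_1(q)=\Leb\{x>x_0:k_1(x)>\lambda q\},\qquad\ell_2(q)=\Leb\{y\in E:k_2(y)>q\}.
\]
We claim that $\ell_1(q)\geq\ell_2(q)$, and we may assume that $\ell_1(q)<\infty$. For each $y\in E$ with $k_2(y)>q$, there is then $x\geq\tau$ with $k_1(x)=\lambda k_2(y)$, and $0<\pi_1(x)\leq\pi_2(y)$. Let $B$ be the set of these values $k_2(y)$. Each $k_i$ is injective where $\pi_i>0$, so a change of variables gives
\[
\ell_2(q)=\int_B\frac{dz}{\pi_2(k_2^{-1}(z))}\leq\int_B\frac{\lambda\,dz}{\pi_1(k_1^{-1}(\lambda z))}\leq\ell_1(q).
\]
Since $K_1(x_0)\geq1-2\eta$ and $x_0\leq s$, we deduce that
\[
K_1(u)-(1-2\eta)\geq\int_{x_0}^{x_0+u-s}k_1(x)dx=\lambda\int_0^\infty\bigl((u-s)\wedge\ell_1(q)\bigr)dq\geq\lambda I(u).
\]
Together with (\ref{I}), this gives a constant $C$, depending only on $m_0$, such that
\begin{equation}\label{faster}
K_1(u)\geq1+\Lambda\Delta(u)-C\eta,\qquad s<u\leq t.
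\end{equation}

\emph{Step 3: Laplace transforms.} Let $\mathbf e$ be a standard exponential variable, and put $\epsilon_R=\e(\mathbf e;\mathbf e>R)$. Fix $R\geq1$ with $(\Lambda-1)(1-\epsilon_R)\geq2\epsilon_R$, and let $Y=s+\mathbf e/\theta$. The function $\Delta$ is concave and vanishes at $s$. So $\Delta(Y)\geq\Delta(t)\mathbf e/R$ on $\{\mathbf e\leq R\}$, and the reverse inequality holds on $\{\mathbf e>R\}$. We use (\ref{faster}) on the first event and $K_1(Y)\geq1$ on the second. This gives
\[
\e K_1(Y)-\e K_2(Y)\geq\frac{\epsilon_R}R\Delta(t)-C\eta,\qquad1\leq\e K_2(Y)\leq3.
\]
Now $\phi_i(\theta)/\theta=\e K_i(\mathbf e/\theta)$ lies between $e^{-\theta s}\e K_i(Y)$ and $\e K_i(Y)$. The lemma follows with $c_1=\epsilon_R/(3R)$.
\end{proof}

\begin{lemma}\label{minimum}
Suppose that the common string is not an axis. Then $r$ and $1/r$ are bounded on $[1,\infty)$, and
\[
\inf_{(0,T]}v\geq1\wedge v(T)\qquad\text{for all }T>0.
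\]
\end{lemma}

\begin{proof}
Given $\theta_n\to\infty$, put $\phi_{i,n}(\theta)=\phi_i(\theta_n\theta)/\phi_i(\theta_n)$. We always pass to a subsequence along which $\phi_{i,n}\to\bar\phi_i\in\cC$ for $i=1,2$. By (\ref{scaling}), $\phi_{1,n}$ and $r(\theta_n)\phi_{2,n}$ have the same parent string.

\emph{Step 1: linear limits.} Suppose that $\bar\phi_1(\theta)=\bar\phi_2(\theta)=\theta$, that $\limsup r(\theta_n)<1$ and that $\dd_2=0$. We show that there are $\theta_n'\to\infty$ such that
\begin{equation}\label{drop}
\theta_n'/\theta_n\to0\qquad\text{and}\qquad\limsup_{n\to\infty}r(\theta_n')/r(\theta_n)<1.
\end{equation}
Apply Lemma \ref{slow} with $m_0\in(\limsup r(\theta_n),1)$ and $s=s_n=1/\theta_n$. We have $K_{i,n}(1)\to1$, $k_{i,n}(1)\to0$ and $\pi_{2,n}(1)\to0$. So the corresponding quantities satisfy $\eta_n\to0$ and $m_n/r(\theta_n)\to1$. Since $K_2(s_n)\to0$, there are $t_n\to0$ with $K_2(t_n)=(1+\delta)K_2(s_n)$. By concavity, $\delta\leq\eta_n(t_n-s_n)/s_n$. Hence $\theta_n'=R/(t_n-s_n)$ satisfies (\ref{drop}).

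\emph{Step 2: $r$ and $1/r$ are bounded.} By symmetry in the indices, it is enough to exclude $\liminf_{\theta\to\infty}r(\theta)=0$. In that case let $\theta_n$ minimize $r$ on $[1,n]$. Then $\theta_n\to\infty$, $r(\theta_n)\to0$ and $\bar\phi_2\geq\bar\phi_1$ on $(0,1]$.

If $\bar\phi_2(\theta)=\theta$, this inequality forces $\bar\phi_1(\theta)=\theta$. Otherwise $\Sigma_X(\bar\phi_2)$ has a point with $p^*>0$. By (\ref{scaling}), the strings $\Sigma_X(\phi_{1,n})$ then contain points tending to $(0,\infty)$. So $\Sigma_X(\bar\phi_1)$ is the vertical axis and $\bar\phi_1=1$, which forces $\bar\phi_2=1$. After applying (\ref{swap}) if necessary, we may therefore assume that both limits are linear. Also $\dd_2=0$, because $r\geq\dd_2/\phi_1(1)$ on $[1,\infty)$. Now (\ref{drop}) contradicts the choice of $\theta_n$.

\emph{Step 3: from $v$ to $r$.} Suppose from now on that $m=\inf_{(0,T]}v<1\wedge v(T)$. By (\ref{V}),
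\begin{equation}\label{lower}
r(\theta)\geq m(1-e^{-\theta T}).
\end{equation}
In view of Step 2, we may always assume that $r(\theta_n)\to\rho\in(0,\infty)$. Then $\bar\phi_1$ and $\rho\bar\phi_2$ have the same parent string, by the continuity of $\Sigma_X$. Let $\bar V,\bar v,\bar r$ be attached to this pair. We have $\bar r(\theta)=\lim r(\theta_n\theta)$. By (\ref{v}), $\bar v(x)=\lim v(x/\theta_n)\geq m$ for all $x>0$.

By Lemma \ref{interior}, the infimum $m$ is not attained. So we can choose $\theta_n\to\infty$ with $v(1/\theta_n)\to m$. Then $\bar v(1)=m$, and Lemma \ref{interior} for the limit pair gives $\bar v=m$ on $[1,\infty)$. Hence $\bar r(\theta)\to m$ as $\theta\downarrow0$. Together with (\ref{lower}), this shows that
\begin{equation}\label{liminf}
\liminf_{\theta\to\infty}r(\theta)=m.
\end{equation}
In particular $m>0$.

\emph{Step 4: the contradiction.} Now choose $\theta_n\to\infty$ with $r(\theta_n)\to m$. Then $\bar V\geq m\,\Leb$ and $\bar r(1)=m$. So $\bar V=m\,\Leb$ and $\bar\phi_1=\bar\phi_2$. Thus $\bar\phi_1$ and $m\bar\phi_1$ have the same parent string, which is therefore invariant under $(p,p^*)\mapsto(mp,p^*/m)$. A point off the axes is not comparable with its image, so this string is an axis. After applying (\ref{swap}) if necessary, both limits are linear.

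If $\dd_2=0$, then (\ref{drop}) contradicts (\ref{liminf}). If $\dd_2>0$, then (\ref{liminf}) gives $\dd_1>0$ and $m=\dd_2/\dd_1$. Lemma \ref{slow} with $s=0$ now yields $r(R/t)\leq m/(1+c_1\Delta(t))$ for small $t$. The common string of $\phi_1$ and $\phi_2$ is not an axis, so $k_2$ does not vanish identically. Hence $\Delta(t)/t$ is bounded away from zero as $t\downarrow0$. This contradicts (\ref{lower}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmX}]
Let $\phi_1,\phi_2$ have the same parent string. Let $\widetilde V=K_1\star K_2^*$, with density $\widetilde v$. We claim that $V\leq\Leb$ or $\widetilde V\leq\Leb$. This is clear if the string is an axis, since $r$ is then constant.

Otherwise Lemma \ref{minimum} applies. As $r$ and $1/r$ are bounded at infinity, neither measure has an atom at the origin. Put $T=\inf\{x>0:v(x)<1\}\in[0,\infty]$ and define $\widetilde T$ likewise. We may assume that $T\leq\widetilde T$. On $[0,T)$ both measures dominate $\Leb$, while $V\star\widetilde V=\Leb\star\Leb$. Hence $V=\Leb$ on $[0,T)$. On $(T,\infty)$ we have $v<1$, by Lemma \ref{minimum}. This proves the claim.

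If $V\leq\Leb$, then (\ref{V}) and (\ref{KV}) give $\phi_2\leq\phi_1$ and $W_1\leq W_2$. If also $\phi_1(1)=\phi_2(1)$, then $V=\Leb$ and $\phi_1=\phi_2$. This proves injectivity and the monotonicity in $c$. Continuity and surjectivity were proved in Section \ref{secexist}. The inverse is continuous because the sets $\{\phi\in\cC:c\leq\phi(1)\leq c'\}$, $c>0$, are compact.
\end{proof}

\section{Concrete examples}

We finish by locating some familiar functions in the two correspondences, and by exhibiting a conjugate pair of a different kind.

\subsection*{Example 1}
Let $\alpha\in(0,1)$ and $C_\alpha=\Gamma(1-\alpha)^{1-\alpha}\Gamma(\alpha)^{-\alpha}$. For $\phi(\theta)=C_\alpha\theta^\alpha$ we have
\[
k(x)=\frac{C_\alpha x^{-\alpha}}{\Gamma(1-\alpha)},\qquad k^*(x)=\frac{x^{\alpha-1}}{C_\alpha\Gamma(\alpha)}.
\]
So the ladder string is $p^*=p^{(1-\alpha)/\alpha}$.

Now let $G$ be an increasing homeomorphism of $[0,\infty)$ which is regularly varying at infinity with index $(1-\alpha)/\alpha$. Let $\phi$ have the graph of $G$ as its ladder string. By (\ref{scaling}), the ladder string of $\theta\mapsto\phi(pG(p)\theta)/p$ is the graph of $u\mapsto G(pu)/G(p)$. The continuity in Theorem \ref{thmH} gives
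\[
\lim_{p\to\infty}\frac{\phi(pG(p)\theta)}p=C_\alpha\theta^\alpha.
\]
The same holds as $p\downarrow0$ if $G$ is regularly varying at zero with this index. This is the counterpart of a Tauberian theorem of Kasahara \cite{Kas} for Krein strings.

\subsection*{Example 2}
For $\mu\in\mathbb R$ let
\[
\phi(\theta)=\sqrt{\theta+\mu^2}+\mu,\qquad\phi^*(\theta)=\sqrt{\theta+\mu^2}-\mu.
\]
Both functions have L\'evy density $e^{-\mu^2x}x^{-3/2}/(2\Gamma(1/2))$, so the parent string is the diagonal. As $\mu$ runs through $\mathbb R$, the value $\phi(1)$ runs once through $(0,\infty)$. These tempered stable pairs of index $3/2$ are therefore the whole family which Theorem \ref{thmX} attaches to the diagonal. The example shows why the parameter $c$ is needed.

\subsection*{Example 3}
For $\lambda\in(0,1)$, Example 2 of \cite{KR} contains the conjugate scale functions with derivatives
\[
k^*(x)=\frac{(e^x-1)^{-\lambda}}{\Gamma(1-\lambda)},\qquad k(x)=\frac{(1-e^{-x})^{\lambda-1}}{\Gamma(\lambda)}.
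\]
Their ladder string follows the horizontal axis as far as $1/\Gamma(\lambda)$, and then the curve
\[
(\Gamma(\lambda)p)^{1/(1-\lambda)}-(\Gamma(1-\lambda)p^*)^{1/\lambda}=1.
\]
By Theorem \ref{thmH}, this string characterizes the pair.

\subsection*{Example 4}
Let $0<\alpha<\beta$ and $0<a\leq(\beta-\alpha)/(\alpha\beta)$. Consider a Brownian motion with drift and with downward jumps of the fixed size $a$,
\[
\psi(\theta)=\theta^2+(\beta-\alpha)\theta-\alpha\beta(1-e^{-a\theta}).
\]
Its scale function, extended by zero to the negative half-line, satisfies $0\leq W'\leq1$ and
\[
W''(x)+(\beta-\alpha)W'(x)=\alpha\beta(W(x)-W(x-a)),\qquad x>0.
\]
On $[0,a]$ it equals $(e^{\alpha x}-e^{-\beta x})/(\alpha+\beta)$. Thus $y=W'''$ is positive on $(0,a)$ and jumps by $-\alpha\beta$ at $a$. For $x>a$ it solves
\[
y'(x)+(\beta-\alpha)y(x)=\alpha\beta\int_{x-a}^xy(z)dz.
\]
So $y\geq0$ everywhere if and only if $y(a+)\geq0$. In that case $W'$ is convex and bounded, and hence non-increasing. The process therefore has a conjugate exactly when
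\[
\alpha^3e^{\alpha a}+\beta^3e^{-\beta a}\geq\alpha\beta(\alpha+\beta),
\]
which holds for all small $a$. The parent string is then the staircase with successive corners
\[
(0,0),\qquad(0,-W''(a)),\qquad(\alpha\beta,-W''(a)),\qquad(\alpha\beta,\beta-\alpha),
\]
followed by a horizontal half-line. Here $\Pi$ is a single atom and $\Pi^*$ has a density, so this pair displays the mutual singularity of Corollary \ref{corgeneric}.

\end{document}
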